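\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Zp{{\mathbb Z}_p}
\def\Fr{{{\mathbb F}_r}}
\def\V{{\mathbb V}}
\def\fa{{\mathfrak a}}
\def\fw{{\mathfrak w}}
\def\fM{{\mathfrak M}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Fermat's little theorem and partial $L$-series]
{Fermat's little theorem and the partial $L$-series of $\tau$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(s)$ be a characteristic $p$ valued Dirichlet series with integral
coefficients, a half-plane of convergence, and special polynomials whose
degrees grow logarithmically. Goss proved that $L(s)$ and its $v$-adic
interpolations are essentially algebraic entire functions, and that the three
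hypotheses pass to every partial $L$-series. His proof rests on
non-Archimedean integration and Amice's theory of locally analytic functions.
We give a short proof of both results, for an arbitrary base ring and at all
places, which works only with finite sums. Its tools are Fermat's little
theorem, the additivity of the $p$-th power map, and the product formula.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Behind Kummer's congruences for the values of the Riemann zeta function at
negative integers lies Euler's congruence: raising a $p$-adic unit to the
power $(p-1)p^m$ gives $1$ to $m+1$ digits. In a local field of characteristic
$p$ the corresponding power gives $1$ to $p^m$ digits. The precision is then
proportional to the exponent itself, rather than to its logarithm. We shall
see that this fact accounts for the main theorems of Goss's paper \cite{go2}.

Let $k$ be a global function field with field of constants $\Fr$, and let $A$
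be the ring of its elements which are regular away from a fixed place
$\infty$. Drinfeld $A$-modules, and more generally $\tau$-sheaves, have
$L$-series $L(s)=\sum b_II^{-s}$ indexed by the ideals of $A$. B\"ockle
\cite{boc1} proved by cohomological methods that a large class of these
series are entire, and that their special polynomials at $-j$ have degree
$O(\log j)$. Goss \cite{go2} then isolated the ``motivic class'' $\fM$ of
Dirichlet series with this growth property (Definition \ref{motivic}), for
which no Euler product or cohomology is assumed. He showed that every member
of $\fM$ is entire at $\infty$ and at the finite primes, and that $\fM$ is
closed under restricting the sum to a congruence class. The second statement
cannot be obtained by twisting with characters, as characteristic $p$ has no
non-trivial $p$-power roots of unity.

Goss writes the series as an integral against a family of measures and
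expands the integrand in an orthonormal polynomial basis. He bounds the degree
and size of the measure coefficients, and plays these bounds against Amice's
estimates \cite{am1} for the expansion coefficients of a locally analytic
function. We know of no other proof of the two theorems in this generality.
Later results on entireness, such as those of Angl\`es, Ngo Dac and Tavares
Ribeiro \cite{ant1} for twisted zeta functions and of Caruso and Gazda
\cite{cg1} for $t$-motives, use the particular structure of their series.

Our proof needs no measures, bases or locally analytic functions. The reader
can see the idea in the case $A=\Fr[\theta]$. Logarithmic growth means that,
for some $c>1$ and all large $d$, the sum $\sum b_af(a)$ over the monic $a$ of
degree $d$ vanishes for every polynomial $f$ of degree at most $c^d$. Let $v$
be a prime with $q$ residue classes and let $Q$ be a power of $p$ a little
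smaller than $c^d/q$. Modulo $v^Q$, the polynomial $1-(a-\alpha)^{(q-1)Q}$ is
the characteristic function of the class $a\equiv\alpha\pmod v$. So for
$j\le Q$ the sum of $b_aa^j$ over this class is divisible by $v^Q$. But its
degree in $\theta$ is $O(d(j+1))$, so it is zero unless $j$ is exponentially
large in $d$. Higher powers of $v$ are reached by repeating the same step.

Several of the ideas have earlier sources. Replacing a $p$-adic exponent by a
nearby integer, as we do for Theorem \ref{main1}, is a familiar device; see
\S 3.2 of \cite{abbl} for the Carlitz--Goss zeta function. Interpolation of
the special polynomials also underlies the continuation in \cite{boc1}. The
approximation of characteristic functions by polynomials goes back to
Dieudonn\'e \cite{di1} (see also Kaplansky \cite{ka1}). Imposing the
congruences one place at a time, and concluding with the product formula, are
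taken from \cite{go2}, where the extension of the estimate to finite places is
credited to Z.\ Yang. Our contribution is to impose the congruences one
\emph{digit} at a time. The single polynomial $1-u^{(q-1)Q}$ then replaces all
of the non-Archimedean analysis.

Section \ref{local} records the congruence and Section \ref{series} recalls
the definitions. The theorems are proved in Section \ref{main}. The
non-canonical infinite places, which \cite{go2} leaves to the reader, are
included throughout.

\section{Review of congruences in local fields}\label{local}
Let $R$ be the ring of integers of a local field of characteristic $p$, with
uniformizer $\varpi$ and residue field of order $q$.

\begin{lemma}\label{fermat}
Let $Q$ be a power of $p$ and let $u\in R$. Then, modulo $\varpi^Q$,
$$u^{(q-1)Q}\equiv\begin{cases}1&\text{if $u$ is a unit,}\\
0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
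For $Q=1$ this is Fermat's little theorem in the residue field. Now apply the
$Q$-th power map, which is additive.
\end{proof}

Thus, for a unit $u$, the map $j\mapsto u^j$ extends continuously from $\Z$ to
the compact ring
$Y:=\varprojlim_m \Z/(q-1)p^m\simeq\Zp\times\Z/(q-1)$, and
\begin{equation}\label{expcong}
y\equiv j\pmod{(q-1)Q}\quad\Longrightarrow\quad
u^y\equiv u^j\pmod{\varpi^Q}\,.
\end{equation}
If $u$ is a $1$-unit, then $u^y$ depends only on the component of $y$ in
$\Zp$.

\section{Dirichlet series in characteristic $p$}\label{series}

\subsection{Domain spaces}\label{domain}
We follow \S 8.2 of \cite{go1} and \S 3 of \cite{go2}. Degrees are taken over
$\Fr$, and ``ideal'' means non-zero ideal of $A$. For a place $v$ of $k$, let
$k_v$ be the completion and $\C_v$ its completed algebraic closure.

\subsubsection{The theory at $\infty$}
Fix a uniformizer $\pi$ of $k_\infty$ and a root $\pi_\ast\in\C_\infty$ of
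$\pi_\ast^{\deg\infty}=\pi$. An element $a\in k^\ast$ is \emph{positive} if
$\langle a\rangle:=\pi_\ast^{\deg a}a$ is a $1$-unit. The fractional ideals
with a positive generator form a subgroup of finite index, say $h$, among all
fractional ideals. As the $1$-units of $\C_\infty$ are uniquely divisible,
$aA\mapsto\langle a\rangle$ extends uniquely to a homomorphism
$I\mapsto\langle I\rangle$ from the fractional ideals to the $1$-units. For
$s=(x,y)$ in $S_\infty:=\C_\infty^\ast\times\Zp$ put
$$I^s:=x^{\deg I}\langle I\rangle^y,\qquad
[I]:=\pi_\ast^{-\deg I}\langle I\rangle\,.$$
The element $[I]$ is written $I^{s_1}$ in \cite{go2}. If $I$ is an ideal, then
\begin{equation}\label{hpower}
[I]^h=a\,,\qquad\text{where $a\in A$ is the positive generator of $I^h$.}
\end{equation}
The $[I]$ generate a finite extension $\V\subset\C_\infty$ of $k$, the
\emph{value field}. A place of $\V$ is \emph{infinite} if it lies over
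$\infty$, and \emph{finite} otherwise. The inclusion $\V\subset\C_\infty$
defines the \emph{canonical} infinite place. We normalize the absolute values
$|\cdot|_w$ of $\V$ so that the product formula $\prod_w|T|_w=1$ holds for
$T\in\V^\ast$.

\subsubsection{The theory at an arbitrary place}
Let $w$ be a place of $\V$ and let $v$ be the place of $k$ below it. Choose any
$k$-embedding $\V\to\C_v$ inducing $w$, taking the inclusion when $w$ is
canonical. When working at $w$ we regard $\V$ as a subfield of $\C_v$ by this
embedding, and we extend $|\cdot|_w$ to $\C_v$. Put
$$[I]_w:=\begin{cases}[I]&\text{if $w$ is finite,}\\
\pi_\ast^{\deg I}[I]&\text{if $w$ is infinite.}\end{cases}$$
So $[I]_w=\langle I\rangle$ at the canonical place. In all cases, \emph{on the
ideals of a given degree, $[I]_w$ is a constant multiple of $[I]$.}

The homomorphism $I\mapsto[I]_w$ sends a subgroup of finite index into
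$k_v^\ast$, so its values generate a finite extension $F_w$ of $k_v$. For
finite $w$ this is the completion of $\V$. Let $R_w$, $\varpi_w$, $q_w$ and
$Y_w$ be attached to $F_w$ as in Section \ref{local}. By (\ref{hpower}), for
an ideal $I$ the element $[I]_w$ lies in $R_w$, and it is a unit exactly when
$v\nmid I$. For $v=\infty$ this condition is understood to hold always.

\subsection{Entire functions}\label{entire}
Let $L(s)=\sum_Ib_II^{-s}$ be a Dirichlet series with coefficients in $A$. Its
\emph{interpolation at $w$} is the series in $(x,y)\in\C_v^\ast\times Y_w$
given by
$$L_w(x,y):=\sum_{d\ge0}\ell_{w,d}(y)x^{-d},\qquad
\ell_{w,d}(y):=\sum_{\deg I=d,\ v\nmid I}b_I[I]_w^{-y}\,.$$
At the canonical place this is $L(s)$ itself, with its terms grouped by
degree. At a finite place it is the $v$-adic interpolation of \cite{go2} for
the chosen embedding.

\begin{defn}\label{entiredef}
The series $L_w$ is \emph{entire} if each $L_w(\cdot,y)$ is an entire power
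series in $x^{-1}$, and $y\mapsto L_w(\cdot,y)$ is uniformly continuous for the
sup norm on each bounded set of values of $x^{-1}$. It is \emph{essentially
algebraic} if, moreover, for each integer $j\ge0$ the series $L_w(x,-j)$ (for
finite $w$) or $L_w(\pi_\ast^jx,-j)$ (for infinite $w$) is a polynomial in
$x^{-1}$ with coefficients in $\V$.
\end{defn}

Each $\ell_{w,d}$ is continuous on the compact space $Y_w$. Hence $L_w$ is
entire as soon as
\begin{equation}\label{criterion}
\lim_{d\to\infty}\rho^d\sup_y|\ell_{w,d}(y)|_w=0\qquad
\text{for every $\rho>0$.}
\end{equation}

\subsection{The motivic class}\label{class}
For an integer $j\ge0$ put
$$z_L(x,-j):=L(\pi_\ast^jx,-j)=\sum_{d\ge0}S_d(j)x^{-d},\qquad
S_d(j):=\sum_{\deg I=d}b_I[I]^j\,.$$

\begin{defn}[Goss]\label{motivic}
The series $L(s)$ is in the \emph{motivic class} $\fM$ if
\begin{enumerate}
\item[(M1)] every $b_I$ lies in $A$;
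\item[(M2)] it converges absolutely in a half-plane, that is,
$|b_I|_\infty t^{-\deg I}\to0$ as $\deg I\to\infty$ for some $t>0$;
\item[(M3)] each $z_L(x,-j)$ is a polynomial in $x^{-1}$, the \emph{special
polynomial} at $-j$, and its degree is $O(\log j)$.
\end{enumerate}
\end{defn}

Examples come from \cite{boc1}: if $\underline{\mathcal F}$ is a locally free
$\tau$-sheaf on a reduced, affine, equi-dimensional Cohen--Macaulay variety of
dimension $e$ over $\operatorname{Spec}(A)$, then
$L(\underline{\mathcal F},s)^{(-1)^{e-1}}$ is in $\fM$. We shall not use this
fact.

Condition (M3) says that, for some $C>0$, one has $S_d(j)=0$ whenever
$d>C\log(j+2)$. Solving for $j$, we see that it is equivalent to the existence
of $c>1$ such that
\begin{equation}\label{vanish}
\text{for all large $d$,}\qquad S_d(j)=0\quad\text{for }0\le j\le c^d\,.
\end{equation}
By linearity, for such $d$ and every polynomial $f$ over a field containing
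$\V$,
\begin{equation}\label{moments}
\sum_{\deg I=d}b_If([I])=0\qquad\text{if }\deg f\le c^d\,.
\end{equation}

The other two conditions are used through the following form of Liouville's
inequality.

\begin{lemma}\label{size}
Let $L(s)$ satisfy {\rm(M1)} and {\rm(M2)}. There is a constant $B>1$ such
that, for all $d\ge1$, all $j\ge0$ and all places $w$:
\begin{enumerate}
\item[(a)] $|b_I[I]^j|_w\le B^{d(j+1)}$ for every ideal $I$ of degree $d$;
\item[(b)] if $T\neq0$ is a sum of some of the terms of $S_d(j)$, then
$|T|_w\ge B^{-d(j+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a finite place, $b_I$ and $[I]$ are integral. At an infinite place
$|\cdot|_w$ restricts on $k$ to a power of $|\cdot|_\infty$. So (M2) and
(\ref{hpower}) give a constant $B_0>1$ such that $|b_I|_w$ and $|[I]|_w$ are at
most $B_0^d$ at each of the $g$ infinite places. Put $B=B_0^g$. Then (a) holds,
and the ultrametric inequality gives
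$\prod_{w'\neq w}|T|_{w'}\le B^{d(j+1)}$. Now (b) is the product formula.
\end{proof}

\section{The main theorem}\label{main}

\subsection{Partial $L$-series}
Let $\fw=\sum n_ww$ be an effective divisor of $\V$ and let
$\fa=(\alpha_w)$ be a family of elements $\alpha_w\in R_w$.

\begin{defn}\label{partial}
We write $I\equiv\fa\pmod\fw$ if
$[I]_w\equiv\alpha_w\pmod{\varpi_w^{n_w}}$ for all $w$. The \emph{partial
$L$-series} at $\fa,\fw$ is
$$L_{\fa,\fw}(s):=\sum_{I\equiv\fa\ (\mathrm{mod}\ \fw)}b_II^{-s}\,.$$
\end{defn}

When $\fw$ is supported on finite places and the canonical infinite place,
this is the definition in \cite{go2}. The two theorems below contain the main
results of that paper (Theorems 3 and 4 of its arXiv version).

In both proofs we work at one place $w$, write $q=q_w$ and $\varpi=\varpi_w$,
and take $c$ and $B$ from (\ref{vanish}) and Lemma \ref{size}. For large $d$ we
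let \emph{$Q$ be the largest power of $p$ with $qQ\le c^d$}, so that
\begin{equation}\label{Qlarge}
Q>c^d/(pq)\,.
\end{equation}

\begin{theorem}\label{main1}
Let $L(s)$ be in $\fM$. Then $L_w$ is an essentially algebraic entire function
for every place $w$ of $\V$. In particular, this holds for $L(s)$ on
$S_\infty$ and for all of its $v$-adic interpolations.
\end{theorem}

\begin{proof}
Let $d$ be large and let $y\in Y_w$. Choose the integer $i$ with $Q\le i<qQ$
and $i\equiv-y\pmod{(q-1)Q}$. Modulo $\varpi^Q$, the power $[I]_w^i$ is
congruent to $[I]_w^{-y}$ if $v\nmid I$, by (\ref{expcong}), and to $0$ if
$v\mid I$, since $i\ge Q$. As $i<c^d$, Equation \ref{moments} gives
$\sum_{\deg I=d}b_I[I]_w^i=0$. Subtracting this sum from $\ell_{w,d}(y)$ and
using Lemma \ref{size}(a), we find
\begin{equation}\label{decay}
|\ell_{w,d}(y)|_w\le B^d|\varpi|_w^Q\qquad\text{for all $y$.}
\end{equation}
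By (\ref{Qlarge}) this implies (\ref{criterion}), so $L_w$ is entire.

For infinite $w$, essential algebraicity is part of (M3). For finite $w$ and
fixed $j\ge0$, the coefficient $\ell_{w,d}(-j)\in\V$ is a sum of some of the
terms of $S_d(j)$. For large $d$ the bound (\ref{decay}) is less than
$B^{-d(j+1)}$, so this coefficient is zero by Lemma \ref{size}(b).
\end{proof}

\begin{theorem}\label{main2}
Let $L(s)$ be in $\fM$. Then every partial $L$-series $L_{\fa,\fw}(s)$ is in
$\fM$.
\end{theorem}

\begin{proof}
Conditions (M1) and (M2) survive when coefficients are replaced by $0$. We
prove (M3) by induction on $\sum n_w$, the case $\fw=0$ being the hypothesis.

Choose $w$ with $n_w=n+1\ge1$. By induction $L_{\fa,\fw-w}(s)$ is in $\fM$. We
replace $L(s)$ by this series, which does not change $L_{\fa,\fw}(s)$, and we
take $c$, $B$ and $Q$ for the new series. Put
$$u_I:=\frac{[I]_w-\alpha_w}{\varpi^n}\,.$$
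Whenever $b_I\neq0$ we now have $u_I\in R_w$, and $I\equiv\fa\pmod\fw$ if and
only if $u_I$ is not a unit.

Let $d$ be large and let $0\le j\le c^{d/2}$, so that $j\le Q$ by
(\ref{Qlarge}). We must show that
$$T:=\sum_{\substack{\deg I=d\\ I\equiv\fa\ (\mathrm{mod}\ \fw)}}b_I[I]^j$$
vanishes. On the ideals of degree $d$, the element $u_I$ is a linear
polynomial in $[I]$. Since $j+(q-1)Q\le qQ\le c^d$, Equation \ref{moments}
gives
$$\sum_{\deg I=d}b_I[I]^j\bigl(1-u_I^{(q-1)Q}\bigr)=0\,.$$
By Lemma \ref{fermat}, when $b_I\ne0$ the factor in parentheses is congruent
modulo $\varpi^Q$ to $1$ if $I\equiv\fa\pmod\fw$, and to $0$ otherwise.
Subtracting this sum from $T$ and using Lemma \ref{size}(a), we find
$$|T|_w\le B^{d(j+1)}|\varpi|_w^Q\,.$$
If $T\neq0$, then Lemma \ref{size}(b) forces
$$Q\log\bigl(1/|\varpi|_w\bigr)\le 2d(j+1)\log B\le 2d(c^{d/2}+1)\log B\,.$$
By (\ref{Qlarge}) this fails for all large $d$, independently of $j$. Hence
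$L_{\fa,\fw}(s)$ satisfies (\ref{vanish}) with $c^{1/2}$ in place of $c$, and
so it satisfies (M3).
\end{proof}

\begin{cor}\label{cor1}
Let $L(s)$ be in $\fM$. Then each partial $L$-series of $L(s)$ is an
essentially algebraic entire function at every place. Moreover, for each
compact open $U\subseteq R_w$, the series $\sum_{[I]_w\in U}b_Ix^{-\deg I}$ is
a polynomial in $x^{-1}$.
\end{cor}

\begin{proof}
The first statement combines the two theorems. For the second, write $U$ as a
finite disjoint union of residue classes and add the special polynomials at
$j=0$ of the corresponding partial $L$-series.
\end{proof}

\noindent
The last series is the mass of $U$ for the canonical measures of \cite{go2},
so we also recover the corollary drawn there.

\section{Complements}\label{complements}

\begin{rem}\label{constant}
Passing to a partial $L$-series does not increase the constant in the
logarithmic growth. Let $\kappa(L)$ be the upper limit, as $j\to\infty$, of
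$(\deg z_L(x,-j))/\log j$, the zero polynomial being given degree $0$. Then
(\ref{vanish}) holds whenever $\kappa(L)\log c<1$, and conversely
(\ref{vanish}) implies $\kappa(L)\log c\le1$. In the proof of Theorem
\ref{main2}, the number $c^{1/2}$ may be replaced by any $c'$ with $1<c'<c$.
Therefore $\kappa(L_{\fa,\fw})\le\kappa(L)$.
\end{rem}

\begin{rem}\label{needed}
Theorem \ref{main2} is not a formal consequence of the identities
(\ref{moments}); some bound on the size of the coefficients is needed. Take
$A=\Fr[\theta]$ and $\pi=1/\theta$. For $d\ge1$ let $X_d$ consist of
$\theta^d$ and the monic polynomials of degree $d$ which are prime to
$\theta$. For $a\in X_d$ put
$$b_{aA}:=D_d\prod_{a'\in X_d,\ a'\neq a}(a-a')^{-1},$$
where $0\ne D_d\in A$ clears the denominators, and let all other coefficients
be $0$. By Lagrange interpolation, $S_d(j)=0$ for
$j\le\#X_d-2=(r-1)r^{d-1}-1$. So (M1) and (M3) hold. But the partial
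$L$-series over the class of $0$ modulo $\theta$ has exactly one non-zero term
in each degree $d\ge1$, and so it has no special polynomials at all.
\end{rem}

\begin{thebibliography}{ABBL}
\bibitem[Am1]{am1} {\sc Y.\ Amice:} Interpolation $p$-adique,
{\it Bull.\ Soc.\ Math.\ France} {\bf 92} (1964) 117--180.

\bibitem[ABBL]{abbl} {\sc B.\ Angl\`es, A.\ Bandini, F.\ Bars, I.\ Longhi:}
Iwasawa main conjecture for the Carlitz cyclotomic extension and applications,
arXiv:1412.5957.

\bibitem[ANT1]{ant1} {\sc B.\ Angl\`es, T.\ Ngo Dac, F.\ Tavares Ribeiro:}
Twisted characteristic $p$ zeta functions, arXiv:1603.04076.

\bibitem[Boc1]{boc1} {\sc G.\ B\"ockle:} Global $L$-functions over function
fields, {\it Math.\ Ann.} {\bf 323} (2002) 737--795.

\bibitem[CG1]{cg1} {\sc X.\ Caruso, Q.\ Gazda:} Computation of classical and
$v$-adic $L$-series of $t$-motives, arXiv:2401.12618.

\bibitem[Di1]{di1} {\sc J.\ Dieudonn\'e:} Sur les fonctions continues
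$p$-adiques, {\it Bull.\ Sci.\ Math.} (2) {\bf 68} (1944) 79--95.

\bibitem[Go1]{go1} {\sc D.\ Goss:} {\it Basic Structures of Function Field
Arithmetic}, Springer-Verlag, Berlin (1996).

\bibitem[Go2]{go2} {\sc D.\ Goss:} Applications of non-Archimedean integration
to the $L$-series of $\tau$-sheaves, {\it J.\ Number Theory} {\bf 110} (2005)
83--113; arXiv:math/0307376.

\bibitem[Ka1]{ka1} {\sc I.\ Kaplansky:} The Weierstrass theorem in fields with
valuations, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 1} (1950) 356--357.
\end{thebibliography}
\end{document}
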